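\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{{\sc Lemma}}[section]
\newtheorem{corollary}[lemma]{{\sc Corollary}}
\newtheorem{proposition}[lemma]{{\sc Proposition}}
\newtheorem{theorem}[lemma]{{\sc Theorem}}
\newtheorem{remark}[lemma]{{\sc Remark}}
\numberwithin{equation}{section}
\def\Gg{{\mathfrak g}}\def\Gz{{\mathfrak z}}
\def\BK{{\mathbb K}}\def\BQ{{\mathbb Q}}\def\BZ{{\mathbb Z}}\def\BT{{\mathbb T}}
\def\CB{{\mathcal B}}\def\DD{{\mathcal D}}\def\CG{{\mathcal G}}\def\CL{{\mathcal L}}
\def\CM{{\mathcal M}}\def\CQ{{\mathcal Q}}\def\CT{{\mathcal T}}
\def\SV{{\mathsf V}}\def\SW{{\mathsf W}}\def\sw{{\mathsf w}}
\def\GM{{\mathfrak M}}\def\op{{\rm op}}
\DeclareMathOperator{\Ann}{Ann}\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ker}{Ker}
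\DeclareMathOperator{\Mod}{Mod}\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\hgt}{ht}

\title{Holonomic modules on quantized flag manifolds and over quantized enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We develop a theory of holonomic $D$-modules on the quantized flag manifold.
Bernstein's inequality holds, and holonomic modules have finite length and finite-dimensional $\Ext$ groups.
We determine how the Beilinson-Bernstein correspondence changes the Gelfand-Kirillov dimension.
It follows that holonomic $U_q(\Gg)$-modules, for any semisimple $\Gg$ and any central characters, have finite-dimensional $\Ext$ groups and are stable under tensoring with finite-dimensional modules.
The proofs rest on a bound for the growth of $\Tor$ groups over quantum nilpotent algebras.
\end{abstract}

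\setcounter{section}{-1}
\section{Introduction}
Let $\Gg$ be a complex semisimple Lie algebra of rank $l$ with $N$ positive roots, and let $\CB$ be its flag manifold.
Much of the strength of the Beilinson-Bernstein correspondence \cite{BB} comes from the dimension theory of $D$-modules.
A non-zero coherent $D$-module on $\CB$ has dimension at least $N$.
Those of dimension $N$, the holonomic modules, have finite length, are preserved by direct and inverse images, and have finite-dimensional $\Ext$ groups (Bernstein \cite{Be}, Kashiwara \cite{Ka}).
For $\Gg$-modules, holonomicity is tied to equality in Gabber's inequality $d(U(\Gg)/\Ann M)\leqq 2d(M)$ (see \cite{KL}, \cite{Lo}).
Here and below $d$ denotes the Gelfand-Kirillov dimension.

For the quantized enveloping algebra $U=U_q(\Gg)$ the correspondence was conjectured by Lunts-Rosenberg \cite{LR} and established, in a modified form, by Tanisaki \cite{T} (see also \cite{J:emb}, \cite{BK}).
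As far as we know, no holonomic theory has been available on either side of it for general $\Gg$.
The classical arguments use a filtration with commutative associated graded ring and the freedom to change local coordinates, and both are lost in the quantum case.
The purpose of this paper is to supply such a theory.

We work over an algebraically closed field $\BK$ containing the field $\BQ(q^{1/\ell_0})$ of \cite{T}, so that $q$ is transcendental.
Let $W$ be the Weyl group, $\Lambda$ the weight lattice, and $U^0\simeq\BK[\Lambda]$ the Cartan part of $U$.
For each character $t$ of $U^0$ there is a category $\CM_t$ of twisted $D$-modules on the quantized flag manifold.
For $w\in W$ there is an exact functor
\[
j_w^*:\CM_t\to\Mod(\DD_w)
\]
of restriction to an affine chart, with right adjoint $j_{w*}$ (see Section \ref{ss:notation}).
We call $\GM\in\CM_t$ coherent if all $j_w^*\GM$ are finitely generated, and then set $\dim\GM=\max_w d(j_w^*\GM)$.
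We call $\GM$ {\it holonomic} if it is coherent and $\dim\GM\leqq N$.

\begin{theorem}\label{thm:A}
Let $t$ be any character of $U^0$.
\begin{itemize}
\item[\rm(i)] Any non-zero coherent object $\GM$ of $\CM_t$ satisfies $\dim\GM\geqq N$.
\item[\rm(ii)] The holonomic objects have finite length. They form a Serre subcategory, which is stable under $j_{w*}j_w^*$ for any $w\in W$.
\item[\rm(iii)] If $\GM',\GM$ are holonomic, then $\dim_\BK\Ext^i_{\CM_t}(\GM',\GM)<\infty$ for all $i$.
\end{itemize}
\end{theorem}

Let $U_t$ be the quotient of $U$ by the central character attached to $t$, and let $\CL:\Mod(U_t)\to\CM_t$ be the localization functor.
Dominant characters are defined in Section \ref{ss:center}; they include those given by dominant integral weights.

\begin{theorem}\label{thm:B}
If $t$ is dominant and $M$ is a simple $U_t$-module, then
\[
\dim\CL M=N+d(M)-\tfrac12\,d(U/\Ann M).
\]
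\end{theorem}

We call a $U$-module {\it holonomic} if it has finite length and each composition factor $M$ satisfies $2d(M)=d(U/\Ann M)$.
By Theorem \ref{thm:B}, the equivalence of \cite{T} restricts to an equivalence between the holonomic objects on its two sides.
Our main result on $U$ has no restriction on central characters or annihilators.

\begin{theorem}\label{thm:C}
Let $M',M$ be holonomic $U$-modules.
\begin{itemize}
\item[\rm(i)] For any finite-dimensional $U$-module $V$ with weights in $\Lambda$, the module $V\otimes M$ is holonomic. In particular it has finite length.
\item[\rm(ii)] We have $\dim_\BK\Ext^i_U(M',M)<\infty$ for all $i$.
\end{itemize}
\end{theorem}

These results are derived from a theorem on quantum nilpotent algebras, which holds over any field when the parameter is not a root of unity.
Such an algebra has finitely many strata $\Sigma$ (see Section \ref{ss:strata}).
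Let $m(\Sigma)$ be the smallest Gelfand-Kirillov dimension of a non-zero quotient algebra of $\Sigma$.
For an algebra $E$, let $\CG_d(E)$ be the category of modules built by finitely many extensions from filtered modules of growth $O(j^d)$ (see Section \ref{ss:filt}).

\begin{theorem}\label{thm:D}
Let $\Sigma$ be a stratum of a quantum nilpotent algebra, and set $m=m(\Sigma)$.
\begin{itemize}
\item[\rm(i)] There exist a generating subspace $\SV$ of $\Sigma$ and $\epsilon>0$ such that
\[
\liminf_{j\to\infty}j^{-m/2}\dim\SV^j\xi\geqq\epsilon
\]
for any non-zero vector $\xi$ of any $\Sigma$-module.
\item[\rm(ii)] For any algebras $E',E$, any $M'\in\CG_{d'}(E'\otimes\Sigma^\op)$ and any $M\in\CG_d(\Sigma\otimes E)$ we have
\[
\Tor_i^\Sigma(M',M)\in\CG_{d'+d-m}(E'\otimes E)\qquad(i\geqq0).
\]
\end{itemize}
\end{theorem}

Part (ii) says in particular that integral transforms with holonomic kernels preserve holonomicity.
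It replaces Bernstein's theorem on direct images.

We prove Theorem \ref{thm:D} by finding in $\Sigma$ a pair of elements $x,y$ satisfying the $q$-Weyl relation.
Inverting $y$ removes one derivation from the presentation of the algebra, while the $y$-torsion modules obey an analogue of Kashiwara's equivalence.
After finitely many steps one reaches quantum tori.
The algebras $\DD_w$ are quotients of a stratum, and this gives Theorem \ref{thm:A}.
The upper bound in Theorem \ref{thm:B} comes from a counting argument with highest weight modules.
The lower bound comes from Theorem \ref{thm:D} (ii).

Let us mention related work.
Dimension theory and holonomic modules for quantum tori go back to McConnell-Pettit \cite{MP} and Sabbah \cite{Sa}, and Bernstein's inequality for quantized Weyl algebras was studied by Rigal \cite{Ri}.
For a formal deformation parameter there is the theory of Kashiwara-Schapira \cite{KS}.
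Holonomic modules in the quantum setting also appear in the finiteness theorems for skein modules \cite{GJS}, \cite{JR}.
Our induction is modelled on Cauchon's deletion of derivations \cite{C} and on the Deodhar decomposition.
A description of $\DD_w$ by $q$-bosons is given in \cite{T2}.
Proposition \ref{prop:flat} is a form of the known localization theorem \cite{J:emb}, \cite{T}, \cite{BK}, and Lemma \ref{lem:Gabber} transplants the classical argument of Joseph and Gabber (see \cite{KL}).
We prove these two in the form we need and claim no novelty for them.
Theorems \ref{thm:A}--\ref{thm:C} are proved only for transcendental $q$, because the results we quote on $U$ are stated in that generality.

All algebras below are finitely generated.
A generating subspace is finite-dimensional and contains $1$.
The letter $c$ denotes positive constants independent of $j$, which may change from line to line.
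We write $\Delta(u)=\sum u_{(0)}\otimes u_{(1)}$ for the coproduct and $S$ for the antipode.

\section{Growth of modules}
In Sections 1 and 2 the field $\BK$ is arbitrary.

\subsection{Filtrations}\label{ss:filt}
A filtration of a vector space $M$ is an increasing sequence of finite-dimensional subspaces $F_jM$ $(j\geqq0)$ with union $M$.
It has growth $\leqq d$ if $\dim F_jM=O(j^d)$; for $d<0$ this means $M=0$.
An operator is bounded if it maps $F_jM$ into $F_{j+c}M$ for all $j$.
Subquotients carry the induced filtrations.

An $E$-module has growth $\leqq d$ if it has a filtration of growth $\leqq d$ for which all elements of $E$ are bounded.
We denote by $\CG_d(E)$ the category of modules having a finite chain of submodules whose successive quotients have growth $\leqq d$.
It is a Serre subcategory of $\Mod(E)$.
The objects of $\CG_0(E)$ are finite-dimensional.

\begin{lemma}\label{lem:count}
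Let $M$ be a filtered space of growth $\leqq d$, and let $x,y$ be bounded operators.
\begin{itemize}
\item[\rm(i)] If the map $\bigoplus_{k\geqq0}\Ker y\to M$, $(\xi_k)\mapsto\sum x^k\xi_k$, is injective, then $\Ker y$ has growth $\leqq d-1$.
\item[\rm(ii)] If $\Ker y$ has growth $\leqq d-1$, then so does $\Coker y$.
\item[\rm(iii)] Suppose that $M$ is graded by $\BZ^l$ and that each element of a basis of $\BZ^l$ is the degree of a bounded injective operator. Then $M(0)$ has growth $\leqq d-l$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $f(j),k(j),g(j)$ be the dimensions of the $j$-th filtered pieces of $M$, $\Ker y$, $\Coker y$.
In (i) we have $jk(j)\leqq f(cj)$, and (iii) is proved in the same way.
In (ii) choose $c$ with $yF_jM\subset F_{j+c}M$ for all $j$.
Then $g(j+c)\leqq f(j+c)-f(j)+k(j)$.
Summing this for $j,j+c,\dots,j+(j-1)c$ gives $jg(j)\leqq f(j+jc)+jk(j+jc)$.
\end{proof}

\subsection{Localization and change of rings}
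We say that $y\in E$ is {\it tame} if its powers form an Ore set of regular elements and conjugation by $y$ is locally finite on $E[y^{-1}]$.

\begin{lemma}\label{lem:tame}
Let $y\in E$ be tame.
\begin{itemize}
\item[\rm(i)] For generating subspaces $\SV$ of $E$ and $\SW$ of $E[y^{-1}]$ there are $k,c$ such that $y^{kj}\SW^j\subset\SV^{cj}$ for all $j$.
In particular, any quotient algebra of $E[y^{-1}]$ has the same Gelfand-Kirillov dimension as the image of $E$ in it.
\item[\rm(ii)] If $M\in\CG_d(E\otimes E')$, then $M[y^{-1}]\in\CG_d(E[y^{-1}]\otimes E')$.
\end{itemize}
\end{lemma}
\begin{proof}
We may enlarge $\SW$ so that $y\SW=\SW y$.
Take $k,c$ with $y^k\SW\subset\SV^c$.
Then $y^{kj}\SW^j=(y^k\SW)^j\subset\SV^{cj}$.
For (ii) use the filtration $\SW^jF_jM$.
\end{proof}

\begin{lemma}\label{lem:change}
Let $E$ be noetherian, and let $E_1$ be a quotient algebra of $E$, or the localization of such a quotient at a tame element.
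If $M\in\CG_d(E'\otimes E^\op)$, then $\Tor_i^E(M,E_1)\in\CG_d(E'\otimes E_1^\op)$ for all $i$.
The same holds with left and right exchanged.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:tame} we may assume that $E_1$ is a quotient, and we may assume that $M$ has growth $\leqq d$.
Resolve the left module $E_1$ by free modules of finite rank.
Then $\Tor_i^E(M,E_1)$ is a subquotient of some $M^{\oplus k}$.
Right multiplication by an element of $E_1$ lifts to the resolution.
Hence it is induced by a matrix with entries in $E$, and is bounded.
\end{proof}

\subsection{Hilbert polynomials}\label{ss:Hilb}
Suppose that $E$ has an algebra filtration by finite-dimensional subspaces whose associated graded algebra is generated by finitely many homogeneous elements commuting up to non-zero scalars.
Then $E$ is noetherian, and the usual theory of Hilbert polynomials applies (see \cite{Mc}, \cite{BGL}).
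If $M\ne0$ is generated by a finite-dimensional subspace $M_0$, then $\dim\SV^jM_0$ lies between two positive multiples of $j^{d(M)}$.
Moreover, $d$ is exact on finitely generated modules.
Thus a finitely generated module $M$ lies in $\CG_d(E)$ if and only if $d(M)\leqq d$, and in that case its standard filtration has growth $\leqq d$.
By Lemma \ref{lem:tame} this last statement also holds over tame localizations of $E$.

These facts apply to $U$ (see \cite{Mc}, \cite{BGL}).
They also apply to the algebras of the next section, by giving the generators rapidly increasing weights.

\section{Quantum nilpotent algebras}
\subsection{Strata}\label{ss:strata}
Fix $v\in\BK^\times$ which is not a root of unity.
By a {\it quantum nilpotent algebra} we mean an iterated Ore extension
\[
\BK[x_1][x_2;\sigma_2,\delta_2]\cdots[x_p;\sigma_p,\delta_p],
\]
graded by a lattice $\Gamma$, with the following properties.
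Each $x_k$ is homogeneous and each $\delta_k$ is locally nilpotent.
For each $k$ there is a homomorphism $\chi_k:\Gamma\to v^\BZ$ with $\chi_k(\deg x_k)\ne1$ such that $\sigma_k$ acts by $\chi_k(\gamma)$ in degree $\gamma$.
These are the uniparameter CGL extensions.
We say that the algebra has length $\leqq k$ if $x_1,\dots,x_{p-k}$ commute up to scalars with all the generators.

A quantum torus will mean a twisted group algebra of a lattice whose commutation factors lie in $v^\BZ$.
We use the following known results.

\begin{proposition}\label{prop:known}
A quantum nilpotent algebra has only finitely many graded prime ideals.
Let $R$ be the quotient by one of them.
\begin{itemize}
\item[\rm(i)] $R$ is a domain {\rm(Goodearl-Letzter \cite{GL}, which also gives the finiteness)}.
\item[\rm(ii)] $R$ is contained in a quantum torus generated by homogeneous elements of its graded ring of fractions {\rm(Cauchon \cite{C})}.
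\item[\rm(iii)] Any non-zero graded prime ideal of $R$ contains a non-zero homogeneous normal element {\rm(Goodearl-Launois \cite{GLa})}.
\end{itemize}
\end{proposition}

Any non-zero homogeneous normal element of $R$ is tame.
Indeed, Newton polytopes in a quantum torus are additive under multiplication.
So conjugation by a normal element preserves the Newton polytope of each element of $R$, and is locally finite.

Let $n$ be a product of normal elements as in (iii), one for each non-zero graded prime.
Then $R^\circ=R[n^{-1}]$ is graded simple.
All non-zero homogeneous normal elements of $R$ are invertible in $R^\circ$, so $R^\circ$ does not depend on the choice.
We call the algebras $R^\circ$ the {\it strata} of the given quantum nilpotent algebra.

\subsection{Quantum tori}
\begin{lemma}\label{lem:torus}
The assertions of Theorem \ref{thm:D} hold for a quantum torus $\Sigma$.
\end{lemma}
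\begin{proof}
Choose invertible generators $z_1,\dots,z_p$ such that $z_{2k-1},z_{2k}$ commute up to a non-trivial power of $v$ for $k\leqq h$, and all other pairs commute.
Setting the central generators equal to $1$ shows that $m(\Sigma)\leqq2h$.
So it suffices to prove the assertions with $m$ replaced by $2h$.

Let $f\ne0$ be a Laurent polynomial in $z_1,\dots,z_{2h}$ with exponents in $[-j,j]$.
By Vandermonde's determinant, the conjugates of $f$ by monomials with exponents in $[0,2j]$ span a space containing a monomial.
Hence $1\in\SV^{cj}f\SV^{cj}$, and $f$ does not kill $\SV^{cj}\xi$ for $\xi\ne0$.
This gives $(2j+1)^{2h}\leqq(\dim\SV^{cj}\xi)^2$, and (i) follows.

For (ii) we may assume that $M'\otimes M$ has growth $\leqq d'+d$.
The $\Tor$ groups are the homology of the Koszul complex of the commuting operators $t_k-1$ on $M'\otimes M$, where $t_k(\xi'\otimes\xi)=\xi'z_k^{-1}\otimes z_k\xi$.
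They therefore have finite filtrations by subquotients of the spaces obtained by taking the kernel or the cokernel of $t_1-1,t_2-1,\dots$ in turn.
For $k\leqq2h$ let $u_k$ be the operator $1\otimes z_{k'}$, where $z_{k'}$ is the partner of $z_k$.
It commutes with $t_i$ for $i\ne k$, so it acts on the space obtained after $k-1$ steps.
Its powers move $\Ker(t_k-1)$ injectively to distinct eigenspaces of $t_k$.
By Lemma \ref{lem:count} each of the first $2h$ steps lowers the growth by one.
\end{proof}

\subsection{Removing the last variable}\label{ss:remove}
Let $R_0[x;\sigma,\delta]$ be a quantum nilpotent algebra with last variable $x$, and let $P$ be a graded prime ideal of it.
Then $P\cap R_0$ is a $\delta$-stable graded prime.
Set
\[
R'=R_0/(P\cap R_0),\qquad R=R'[x;\sigma,\delta],\qquad \Sigma=R^\circ=R[n^{-1}].
\]
Write $\lambda=\chi_p(\deg x)$, so that $\sigma\delta=\lambda\delta\sigma$.
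Let $\CQ$ be the ring obtained from $R'$ by inverting all non-zero homogeneous elements.
The maps $\sigma,\delta$ extend to $\CQ$.

\begin{lemma}\label{lem:inner}
There is $e\in\CQ$, homogeneous of degree $\deg x$, such that $\delta(f)=ef-\sigma(f)e$ for all $f\in\CQ$.
\end{lemma}
\begin{proof}
Take a quantum torus containing $R'$ as in Proposition \ref{prop:known}.
Either $\sigma$ moves a central monomial, or a non-zero power of $\sigma$ is conjugation by a monomial.
So there are a monomial $u$ and $k\in\BZ$ with $uf=\sigma^k(f)u$ for all $f$ and $\sigma(u)=\alpha u$, where either $k=0$ and $\alpha\ne1$, or $k\ne0$ and $\alpha=1$.
Applying $\delta$ to $uf=\sigma^k(f)u$ gives
\[
(\lambda^{-k}-\alpha)\delta(f)=u^{-1}\delta(u)f-\sigma(f)u^{-1}\delta(u),
\]
and $\lambda^{-k}\ne\alpha$ in both cases.
\end{proof}

Set $x'=x-e$ and $y=x'^{-1}$, so that $R\subset\CQ[x';\sigma]$.
From $ye=\lambda^{-1}ey$ we obtain
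\begin{equation}\label{eq:Weyl}
y^kx-\lambda^{-k}xy^k=(1-\lambda^{-k})y^{k-1},\qquad
yx^k-\lambda^{-k}x^ky=(1-\lambda^{-k})x^{k-1}.
\end{equation}
The ring $\CQ[x'^{\pm1};\sigma]$ is graded simple.
Indeed, conjugation by $x'$ multiplies the terms of a homogeneous Laurent polynomial by distinct scalars.

\begin{lemma}\label{lem:y}
\begin{itemize}
\item[\rm(i)] We have $n=ax'^s$, where $s\geqq1$ and $a$ is a homogeneous normal element of $R'$.
\item[\rm(ii)] The element $y$ lies in $\Sigma$ and is tame. We have $R'^\circ=R'[a^{-1}]$ and $\Sigma[y^{-1}]=R'^\circ[x'^{\pm1};\sigma]$.
\item[\rm(iii)] The stratum attached to $P$ is either $\Sigma$ or $R'^\circ$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Being homogeneous and normal, $n$ is a unit of $\CQ[x'^{\pm1};\sigma]$.
Thus $n=ax'^s$, and $a\in R'$ is the leading coefficient of $n$ with respect to $x$.
Conjugation by $n$ preserves $R\cap\CQ=R'$, so $a$ is normal in $R'$.
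If $s=0$, then $\Sigma\subset\CQ[x';\sigma]$ and $\Sigma\cap(x')$ is a non-zero proper graded ideal, which is impossible.

(ii) We have $y^s=n^{-1}a\in\Sigma$, and descending by \eqref{eq:Weyl} gives $y\in\Sigma$.
The Ore condition follows from \eqref{eq:Weyl}, since $y$ commutes up to scalars with $n$ and with the homogeneous elements of $R'$.
The coefficient of $x^{s-1}$ in $n$ is $-(1+\lambda+\cdots+\lambda^{s-1})ae$, so $e\in R'[a^{-1}]$.
Hence $\Sigma[y^{-1}]=R'[a^{-1}][x'^{\pm1};\sigma]$.
Conjugation by $y$ is diagonalizable on this ring.
The ring is graded simple, and therefore so is $R'[a^{-1}]$.

(iii) Suppose that the image of $P$ in $R$ is non-zero.
It meets $R'$ trivially, so it comes from a non-zero graded prime of $\CQ[x';\sigma]$, which must be $(x')$.
The quotient by $P$ is then the subalgebra $R'[e]$ of $R'[a^{-1}]$.
Conjugation by $n$ induces on it the automorphism $f\mapsto a\sigma^s(f)a^{-1}$.
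Hence $a$ is normal in $R'[e]$, and the stratum is $R'[a^{-1}]$.
\end{proof}

Set $I=R'\cap\Sigma y$.
Since $y$ normalizes $R'$, this is a graded ideal of $R'$.
It contains $a=ny^s$.
Let $b\in R'$ be the constant term of $n$ written as an element of $\bigoplus_kx^kR'$.
We call a $\Sigma$-module $y$-torsion if $y$ acts on it locally nilpotently.
The next lemma is the analogue of Kashiwara's equivalence.

\begin{lemma}\label{lem:Kash}
The element $b$ is normal in $R'/I$.
Set $\overline R=(R'/I)[b^{-1}]$.
\begin{itemize}
\item[\rm(i)] The functor $M\mapsto\Ker(y|M)$ is an equivalence from the category of $y$-torsion $\Sigma$-modules to $\Mod(\overline R)$.
Its inverse is $Y\mapsto R\otimes_{R'}Y=\bigoplus_kx^kY$, and $b$ acts on $\Ker y$ as $n$.
\item[\rm(ii)] For any minimal prime $Q$ of $\overline R$, the algebra $\overline R/Q$ is a stratum of $R_0$, and $m(\overline R/Q)\geqq m(\Sigma)-2$.
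\end{itemize}
\end{lemma}
\begin{proof}
(i) By \eqref{eq:Weyl}, $y^kx^k$ acts on $\Ker y$ by a non-zero scalar in any $\Sigma$-module.
Hence $\Ker y^{k+1}=x^k\Ker y\oplus\Ker y^k$.
The space $\Ker y$ is stable under $R'$ and $n^{\pm1}$.
For $y$-torsion $M$ we therefore have $M=\bigoplus_k x^k\Ker y=R\otimes_{R'}\Ker y$.

Apply this to $M=\Sigma/\Sigma y$.
The class of $n$ lies in $\Ker y$, so $n-b\in\Sigma y$.
Hence $b$ is normal modulo $I$, and acts as $n$ on $\Ker y$ in any module.
So $\Ker y$ is always an $\overline R$-module.
Right multiplication by $R'$ and $n^{\pm1}$ makes $\Sigma/\Sigma y$ a right $\overline R$-module.
From $\Sigma=\bigcup_kRn^{-k}$ we get $\Sigma/\Sigma y=R\otimes_{R'}\overline R$.
Tensoring with this bimodule gives the inverse functor.

(ii) Let $Z$ be any non-zero quotient algebra of $\overline R$, and consider the $\Sigma$-module $\bigoplus_kx^kZ$.
For $f\in R'$ with $\sigma(f)=\alpha f$, the Gaussian binomial formula gives
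\begin{equation}\label{eq:binom}
fx^k=\sum_{i\geqq0}\binom ki_{\lambda^{-1}}\alpha^{i-k}x^{k-i}(-\delta\sigma^{-1})^i(f).
\end{equation}
The number of terms is bounded independently of $k$, and each coefficient is a Laurent polynomial in $v^k$.
So $R$ acts through a subalgebra of $\CT\otimes Z$, where $\CT$ is the quantum torus generated by the operators $x$ and $x^k\mapsto v^kx^k$ on $\BK[x^{\pm1}]$.
By Lemma \ref{lem:tame} (i), the image of $\Sigma$ in $\End_\BK(\bigoplus_k x^kZ)$ has dimension at most $d(Z)+2$.
Thus $d(Z)\geqq m(\Sigma)-2$.

Now let $Z=\overline R/Q$ for a graded prime $Q$.
The annihilator in $\Sigma$ of $\bigoplus_k x^kZ$ is graded, hence zero.
So $d(R')+1\leqq d(\Sigma)\leqq d(Z)+2$.
On the other hand, $Z$ is a tame localization of a proper prime quotient of $R'$, so $d(Z)\leqq d(R')-1$.
All graded prime quotients of $\overline R$ therefore have the same dimension, and there are no inclusions among the graded primes.
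Minimal primes are graded, so $\overline R/Q$ is graded simple for minimal $Q$.
It is then a stratum of $R_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:D}}
We use induction on the length.
In length $0$ the strata are quantum tori, and Lemma \ref{lem:torus} applies.

Suppose that $R_0[x;\sigma,\delta]$ has length $\leqq k$ with $k\geqq1$, and keep the notation of Section \ref{ss:remove}.
The algebra $R_0$ has length $\leqq k-1$.
So does $R_0[x';\sigma]$, if we list $x'$ first and take its degree to be a new basis vector of $\Gamma\oplus\BZ$.
The theorem therefore holds for $R'^\circ$, for the algebras $\overline R/Q$, and for $\Sigma[y^{-1}]$.
By Lemma \ref{lem:y} (iii) it remains to treat $\Sigma$.
Set $m=m(\Sigma)$, and note that $m(\Sigma[y^{-1}])\geqq m$.

(i) Passing to a quotient of $\Sigma\xi$, we may assume that the module $M$ is simple.
The lower limit is then the same for all $\xi\ne0$.
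If $y$ is injective on $M$, apply the assertion for $\Sigma[y^{-1}]$ to $M[y^{-1}]$ and use Lemma \ref{lem:tame} (i).
Otherwise $M$ is $y$-torsion, and we can take $\xi\in\Ker y$ killed by a minimal prime $Q$ of $\overline R$.
For a generating subspace $\SW$ of $\overline R/Q$ we have $\bigoplus_{i<j}x^i\SW^j\xi\subset\SV^{cj}\xi$.
The assertion follows from Lemma \ref{lem:Kash} (ii).
Only finitely many $Q$ occur, so $\epsilon$ can be chosen uniformly.

(ii) We may assume that $M'$ and $M$ have growth $\leqq d'$ and $\leqq d$ respectively.
The assertion holds for
\[
\Tor_i^\Sigma(M',M[y^{-1}])=\Tor_i^{\Sigma[y^{-1}]}(M'[y^{-1}],M[y^{-1}])
\]
by Lemma \ref{lem:tame}.
The kernel and the cokernel of $M\to M[y^{-1}]$ are $y$-torsion and have growth $\leqq d$.
So we may assume that $M$ is $y$-torsion.
Then $M=R\otimes_{R'}Y$ with $Y=\Ker y$, and $Y$ has growth $\leqq d-1$ over $\overline R\otimes E$ by Lemma \ref{lem:count} (i).
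Since $\Sigma$ is a localization of $R$, we have
\[
\Tor_i^\Sigma(M',M)=\Tor_i^{R'}(M',Y).
\]
A product of minimal primes of $\overline R$ is zero.
Filtering $Y$, we may therefore assume that it is a module over $\Sigma'=\overline R/Q$.

By \eqref{eq:Weyl} and Lemma \ref{lem:count} (i), the kernel of right multiplication by $y$ on $M'$ has growth $\leqq d'-1$.
The same then holds for $y^s$, and for $a=ny^s$.
By Lemma \ref{lem:count} (ii) it also holds for the cokernel of $a$.
This kernel and cokernel are the only non-zero groups $\Tor_i^{R'}(M',R'/aR')$.
Applying Lemma \ref{lem:change} to $R'/aR'\to\Sigma'$, we obtain
\[
\Tor_i^{R'}(M',\Sigma')\in\CG_{d'-1}(E'\otimes\Sigma'^\op)\qquad(i\geqq0).
\]
Consider the spectral sequence
\[
\Tor_i^{\Sigma'}(\Tor_{i'}^{R'}(M',\Sigma'),Y)\Rightarrow\Tor_{i+i'}^{R'}(M',Y).
\]
By induction all its terms lie in $\CG_{d''}(E'\otimes E)$, where
\[
d''=(d'-1)+(d-1)-(m-2)=d'+d-m.
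\]
This completes the proof.\hfill$\Box$

\subsection{Consequences}
\begin{corollary}\label{cor:length}
Any $M\in\CG_{m(\Sigma)/2}(\Sigma)$ has finite length.
\end{corollary}
\begin{proof}
Set $m=m(\Sigma)$.
We may assume that $\dim F_jM\leqq Cj^{m/2}$ for large $j$, and that $\SV F_jM\subset F_{j+c}M$.
By Theorem \ref{thm:D} (i), each non-zero subquotient $M_1$ satisfies $\liminf j^{-m/2}\dim F_jM_1\geqq\epsilon c^{-m/2}$.
Hence the length of any chain of submodules is at most $Cc^{m/2}/\epsilon$.
\end{proof}

The induction also classifies the simple modules of minimal growth in terms of quantum tori.

\begin{corollary}
For each stratum $\Sigma$ there are finitely many quantum tori $\CT_i$ and integers $b_i\geqq0$ with the following property.
For $d\leqq m(\Sigma)/2$, the isomorphism classes of simple objects of $\CG_d(\Sigma)$ are in bijection with the disjoint union of those of the categories $\CG_{d-b_i}(\CT_i)$.
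\end{corollary}
\begin{proof}
We use the same induction.
A simple object of $\CG_d(\Sigma[y^{-1}])$ has finite length over $\Sigma$ by Corollary \ref{cor:length}.
Its non-zero $\Sigma$-submodules are essential, so it has a unique simple one.
Thus localization matches these objects with the simple objects of $\CG_d(\Sigma)$ on which $y$ is injective.

By Lemma \ref{lem:Kash}, the remaining simple $\Sigma$-modules are the modules $\bigoplus_k x^kY$, with $Y$ simple over exactly one $\overline R/Q$.
Such a module has growth $\leqq d$ if and only if $Y$ has growth $\leqq d-1$.
One direction is Lemma \ref{lem:count} (i).
For the other, use the filtration $\sum_{k\leqq j}x^kF_jY$, formula \eqref{eq:binom} and Lemma \ref{lem:tame} (ii).
\end{proof}

\begin{proposition}\label{prop:Ext}
Let $R$ be a quantum nilpotent algebra, set $m=m(R^\circ)$, and let $Z$ be a quotient algebra of $R^\circ$.
Let $M'$ be a $(Z,E)$-bimodule which is finitely generated over $Z$, with $d(M')\leqq d'$ as a $Z$-module.
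If $M\in\CG_d(Z)$, then $\Ext^i_Z(M',M)\in\CG_{d'+d-m}(E)$ for all $i$.
\end{proposition}
\begin{proof}
Set $\Sigma=R^\circ$.
The algebra $R$ has a filtration whose associated graded algebra is a quantum affine space, which is Auslander-regular and Cohen-Macaulay \cite{LS}.
Hence $R$ has finite global dimension, and $d(\Ext_R^i(M_1,R))\leqq d(M_1)$ for finitely generated $M_1$.
By Lemma \ref{lem:tame} the same holds for $\Sigma$.

Any endomorphism of a finitely generated module is bounded for the standard filtration.
So $\Ext^i_\Sigma(M',\Sigma)\in\CG_{d'}(E\otimes\Sigma^\op)$.
The spectral sequence
\[
\Tor_i^\Sigma(\Ext^{i'}_\Sigma(M',\Sigma),M)\Rightarrow\Ext_\Sigma^{i'-i}(M',M)
\]
and Theorem \ref{thm:D} (ii) prove the assertion for $Z=\Sigma$.

In general consider
\[
\Ext^i_Z(\Tor^\Sigma_{i'}(Z,M'),M)\Rightarrow\Ext^{i+i'}_\Sigma(M',M).
\]
Each $\Tor^\Sigma_{i'}(Z,M')$ satisfies the hypotheses on $M'$, by Lemma \ref{lem:change}.
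No differential leaves the term $\Ext_Z^i(M',M)$, and those entering it come from $\Ext$ groups of degree less than $i$.
The assertion follows by induction on $i$.
\end{proof}

\section{Holonomic $D$-modules}
From now on $\BK$ and $q$ are as in the Introduction, and $v=q^{1/\ell_0}$.

\subsection{The quantized flag manifold}\label{ss:notation}
We follow the conventions of \cite{T}.
The algebra $U$ is generated by $e_i,f_i$ and $k_\mu$ $(\mu\in\Lambda)$, with
\[
\Delta(e_i)=e_i\otimes1+k_i\otimes e_i,\qquad\Delta(f_i)=f_i\otimes k_i^{-1}+1\otimes f_i.
\]
We have the usual subalgebras $U^\pm,U^0,U^{\geqq0}$, the center $\Gz$, and the simple modules $V(\mu)$ for $\mu$ in the set $\Lambda^+$ of dominant weights.
Finite-dimensional modules are always assumed to have weights in $\Lambda$.
Characters of $U^0$ are multiplied pointwise on the $k_\mu$, and $\chi_\xi(k_\mu)=q^{(\xi,\mu)}$ for $\xi\in\Lambda$.

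For a character $t$ let $T_{\rm r}(t)$ be the right Verma module, with generator $n_t$.
Its restricted dual is the left module $T^*(t)$, with central character $\zeta_t$.
Set $U_t=U/U\Ker\zeta_t$.
By the theorem of Joseph and Letzter (\cite{JL2}, \cite{J:an}, \cite[Chapter 8]{J:book}), $U_t$ acts faithfully on $T^*(t)$.

Let $A=\bigoplus_{\mu\in\Lambda^+}A(\mu)$ be the homogeneous coordinate algebra, where $A(\mu)\simeq V(\mu)$.
Let $S_w$ be the set of extremal vectors $c^w_\mu\in A(\mu)$ attached to $w\in W$.
The graded algebra $D\subset\End_\BK(A)$ is generated by the left and right multiplications $\ell_\varphi,r_\varphi$, the operators $\partial_u$ $(u\in U)$, and the degree operators $\sigma_\mu$.
We need the following results of \cite[\S\S2.3, 3.5, 4.1, 4.6]{T}.

\begin{itemize}
\item[(T1)] $D(\mu)$ is spanned by the elements $\ell_\varphi\partial_u\sigma_\nu$ with $\varphi\in A(\mu)$.
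We have $\partial_u\ell_\varphi=\sum\ell_{u_{(0)}\varphi}\partial_{u_{(1)}}$.
For $z\in\Gz$ the operator $\partial_z$ is the Harish-Chandra image of $z$, written in terms of the $\sigma_\nu$.

\item[(T2)] Each $S_w$ is an Ore set in $D$.
A graded module $M$ is torsion if and only if $S_w^{-1}M=0$ for all $w$.
For each $w$ there is a graded automorphism of $D$ which fixes the $\sigma_\nu$, acts on the $\partial_u$ through a braid automorphism of $U$, and carries $S_1$ to $S_w$.

\item[(T3)] $S_1^{-1}A$ is the coordinate algebra $F^{\geqq0}=\bigoplus_{\xi\in\Lambda}O\chi_\xi$ dual to $U^{\geqq0}$.
Here $O$ is the restricted dual of $U^+$, we have $c^1_\mu=\chi_\mu$, and $O\chi_\xi\simeq T^*(\chi_\xi)$.
The algebra $S_1^{-1}D$ acts faithfully on $F^{\geqq0}$, and is generated by the $r_\varphi$ $(\varphi\in F^{\geqq0})$, $\partial_h$ $(h\in U^{\geqq0})$ and $\sigma_\nu$.
Moreover $\ell_{\chi_\mu}=r_{\chi_\mu}\partial_{k_{-\mu}}\sigma_\mu$.

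\item[(T4)] Identify each $O\chi_\xi$ with $O$ by means of $r_{\chi_\xi}$.
Then $(S_1^{-1}D)(0)=\DD\otimes\BK[\Lambda]$.
Here $\BK[\Lambda]$ is spanned by the $\sigma_\nu$, and $\DD\subset\End_\BK(O)$ is generated by the right multiplications by $O$ and the action of $U^{\geqq0}$.
\end{itemize}

Let $\CM_t$ be the category of graded $D$-modules $M$ on whose component $M(\xi)$ each $\sigma_\nu$ acts by $(t\chi_\xi)(k_\nu)$, modulo the torsion modules.
For $t=\chi_\lambda$ this is the category $\CM_\lambda(D)$ of \cite{T}.
Set
\[
D_t=D\Big/\sum_\nu D(\sigma_\nu-t(k_\nu)),\qquad\DD_w=(S_w^{-1}D_t)(0).
\]
By (T2) and (T4) each algebra $\DD_w$ is isomorphic to $\DD$.
We define $j_w^*M=(S_w^{-1}M)(0)$.
The right adjoint $j_{w*}$ sends $Y$ to the graded $S_w^{-1}D$-module with degree zero part $Y$.
Both functors are exact, and $\bigoplus_wj_w^*$ is faithful by (T2).
We also set $\CL M=D_t\otimes_UM$, so that $j_w^*\CL M=\DD_w\otimes_UM$.

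The action of $U$ on $T^*(t)\simeq O$ is given by Laurent polynomials in $t$.
Formulas valid for all $t=\chi_\xi$ therefore hold for all $t$.
In particular, $S_1^{-1}D_t$ is realized faithfully by operators from $T^*(t)$ to $\bigoplus_\mu T^*(t\chi_\mu)$.

Let $H$ be the graded algebra $(F^{\geqq0})^\op\otimes U^{\geqq0}$ with the relation $h\,r_\varphi=\sum r_{h_{(1)}\varphi}\,h_{(0)}$.
There is a natural homomorphism $H\to S_1^{-1}D$, and $H(0)=O^\op\otimes U^{\geqq0}$ maps onto $\DD_1$.

\subsection{The algebra of a chart}
\begin{proposition}\label{prop:chart}
There is a quantum nilpotent algebra $R$ with $m(R^\circ)\geqq2N$ such that $\DD$ is a quotient of $R^\circ$.
\end{proposition}
\begin{proof}
Let $B=O^\op\otimes S(U^+)\subset H(0)$, graded by weights.
We first show that $B$ is quantum nilpotent.
The Drinfeld pairing gives $O^\op\simeq U^-$, which is quantum nilpotent by the Levendorskii-Soibelman relations.

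Fix a reduced expression of the longest element of $W$.
Take the root vectors $e_{\beta_1},\dots,e_{\beta_N}$ defined by the inverse braid automorphisms, and let $U_k$ be the subalgebra generated by the first $k$ of them.
It has a PBW basis, and we have (see \cite{LeS}, \cite{HS})
\[
\Delta(U_k)\subset U^{\geqq0}\otimes U_k,\qquad
e_{\beta_k}e_{\beta_i}-q^{(\beta_k,\beta_i)}e_{\beta_i}e_{\beta_k}\in U_{k-1}\quad(i<k).
\]
Set $x_k=S(e_{\beta_k})$ and $B_k=O^\op\otimes S(U_k)$.
Then
\[
\Delta(x_k)\in x_k\otimes k_{\beta_k}^{-1}+S(U_{k-1})\otimes U^{\geqq0}.
\]
Hence $B_k=B_{k-1}[x_k;\sigma_k,\delta_k]$, where $\sigma_k$ acts in weight $\gamma$ by $q^{-(\beta_k,\gamma)}$.

Let $O_{\leqq j}$ be the sum of the weight spaces $O_{-\gamma}$ with $\hgt\gamma\leqq j$.
The map $\delta_k$ preserves $O_{\leqq j}\otimes S(U_{k-1})$ and raises weights by $\beta_k$.
Some linear form is positive on $\beta_k$ and negative on $\beta_1,\dots,\beta_{k-1}$.
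Therefore $\delta_k$ is locally nilpotent, and $B$ is quantum nilpotent.

Let $R$ be obtained from $B$ by adjoining the $k_{\varpi_i}$, with new independent degrees.
Then $R^\circ=B^\circ\rtimes\Lambda$, where $B^\circ=B[n^{-1}]$.
A proper ideal of $R^\circ$ meets $B^\circ$ in an ideal stable under conjugation by the $k_\mu$.
This intersection is graded, hence zero.
Thus $m(R^\circ)\geqq d(B)=2N$.

It remains to show that $n$ is invertible in $\DD$.
Note that $B$ acts faithfully on $O$.
Indeed, write a non-zero element as $\sum r_{\psi_i}u_i$ with linearly independent weight vectors $u_i\in S(U^+)$ and $\psi_i\ne0$.
If $\gamma$ is minimal among the weights of the $u_i$, then the element acts non-trivially on $O_{-\gamma}$.

Filter $B$ by the sum of the heights in the two tensor factors.
The associated graded algebra is a twisted tensor product of $O^\op$ and $S(U^+)$, and is a domain.
So conjugation by $n$ preserves the filtration, as well as the weights.
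It therefore multiplies each of the $2l$ generators of height one by a scalar.
Comparing leading PBW monomials, we see that these scalars lie in $v^\BZ$.

It follows that $n\cdot1\in O$ is killed by all $S(e_i)$, and so is a constant.
Hence $n$ acts on $O_{-\gamma}$ by $Cv^{\kappa(\gamma)}$, with $\kappa$ additive and integer-valued.
We have $C\ne0$ by faithfulness.
A positive power of $n$ thus acts as a non-zero multiple of some $k_\mu$, which is invertible in $\DD$.
\end{proof}

\begin{lemma}\label{lem:glue}
If $Y\in\CG_d(\DD_w)$, then $j_{w'}^*j_{w*}Y\in\CG_d(\DD_{w'})$ for any $w'\in W$.
\end{lemma}
\begin{proof}
We may assume that $Y$ has growth $\leqq d$, and by (T2) that $w=1$.
The operators $r_{\chi_\mu}$ commute with $\DD$.
So the filtration $\sum_{|\mu|\leqq j}r_{\chi_\mu}F_jY$ shows that $j_{1*}Y$ has growth $\leqq d+l$ over $D$.

Let $\rho$ be the sum of the fundamental weights.
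We have $S_1^{-1}D=D[\ell_{\chi_\rho}^{-1}]$, and conjugation by $\ell_{\chi_\rho}$ is diagonalizable by (T3).
By (T2), $S_{w'}^{-1}D$ is also the localization of $D$ at a tame element.
Hence $S_{w'}^{-1}j_{1*}Y$ has growth $\leqq d+l$.
Now apply Lemma \ref{lem:count} (iii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
Part (i) follows from Theorem \ref{thm:D} (i) and Proposition \ref{prop:chart}.

By Corollary \ref{cor:length} and Section \ref{ss:Hilb}, $\GM$ is holonomic if and only if $j_w^*\GM\in\CG_N(\DD_w)$ for all $w$.
In that case each $j_w^*\GM$ has finite length.
Since $\bigoplus_wj_w^*$ is exact and faithful, (ii) follows from this and Lemma \ref{lem:glue}.

For (iii), embed $\GM$ into $\bigoplus_wj_{w*}j_w^*\GM$.
The cokernel is holonomic by (ii).
The space
\[
\Ext^i_{\CM_t}(\GM',j_{w*}j_w^*\GM)=\Ext^i_{\DD_w}(j_w^*\GM',j_w^*\GM)
\]
is finite-dimensional by Proposition \ref{prop:Ext}.
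The long exact sequence and induction on $i$ complete the proof.\hfill$\Box$

\section{Holonomic $U$-modules}
\subsection{Central characters}\label{ss:center}
Let $\BT=\Hom(\Lambda,\BK^\times)$.
For $\nu\in\Lambda$ let $q^{2\nu}\in\BT$ be the point $\mu\mapsto q^{2(\nu,\mu)}$.
The Harish-Chandra isomorphism identifies $\Gz$ with the polynomial ring $\BK[\BT]^W$.
We have $\zeta_t(z)=z(\tau)$, where $\tau(\mu)=(t\chi_\rho)(k_{2\mu})$.
Replacing $t$ by $t\chi_\nu$ multiplies $\tau$ by $q^{2\nu}$.
The algebra $U$ is flat over $\Gz$ (see \cite{JL1}), and every simple $U$-module has a central character (see \cite[II.7]{BG}).

We call $t$ {\it dominant} if $\zeta_{t\chi_\nu}\ne\zeta_{t\chi_\mu}$ whenever $\mu\in\Lambda^+$ and $\nu\ne\mu$ is a weight of $V(\mu)$.
For any $t$, the character $t\chi_\xi$ is dominant when $\xi\in\Lambda^+$ is sufficiently large.
To see this, consider the subgroup of those $w\in W$ with $w\tau\in\tau q^{2\Lambda}$.
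Averaging over it gives $\eta\in\BQ\otimes\Lambda$ with $w\tau=\tau q^{2(w\eta-\eta)}$ for all such $w$.
If $\zeta_{t\chi_{\xi+\nu}}=\zeta_{t\chi_{\xi+\mu}}$, then $\eta+\xi+\nu$ and $\eta+\xi+\mu$ have the same length.
This forces $\nu=\mu$ once $\eta+\xi$ is strictly dominant.
For $t=\chi_\lambda$ with $\lambda\in\Lambda^+$ the same argument applies with $\xi=0$.

Let $V$ be finite-dimensional.
The module $V\otimes T^*(t)$ is filtered by the modules $T^*(t\chi_\nu)$, with multiplicities $\dim V_\nu$.
Since $V\otimes U_t$ embeds in $\Hom_\BK(T^*(t),V\otimes T^*(t))$, we see that
\begin{equation}\label{eq:Kostant}
\prod_\nu(\Ker\zeta_{t\chi_\nu})^{\dim V_\nu}\quad\text{kills $V\otimes X$ for any $U_t$-module $X$.}
\end{equation}
For a module $X$ killed by an ideal of finite codimension in $\Gz$, we write $X_{[t]}$ for its primary component at $\zeta_t$.

For $\mu\in\Lambda^+$ let $V_{\leqq\mu}$ be the direct sum of the $V(\mu')$, where $\mu'$ runs through the dominant weights of $V(\mu)$.
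The next lemma uses a quantum form of Bernstein's trace formula \cite{Be2}.

\begin{lemma}\label{lem:trace}
Fix $t$.
If $\mu\in\Lambda^+$ avoids finitely many proper affine subspaces, then $(V_{\leqq\mu}\otimes X)_{[t\chi_\mu]}\ne0$ for every non-zero $U_t$-module $X$.
\end{lemma}
\begin{proof}
For $z\in\Gz$ let $\tr_V(z)\in\Gz$ be the partial quantum trace of $\Delta(z)$ over $V$.
If $z$ kills $V\otimes X$, then $\tr_V(z)$ kills $X$.
Let $\sw(\tau')=\tau'(\rho)^{-1}\prod_{\alpha>0}(\tau'(\alpha)-1)$ be the Weyl denominator on $\BT$.
Then
\[
\sw(\tau')\,\tr_V(z)(\tau')=\sum_\nu\dim V_\nu\,(\sw z)(\tau'q^{2\nu}).
\]
Indeed, at the highest weight of $V(\lambda)$ with $\lambda$ large this follows from the formula for quantum dimensions, and these points are Zariski dense.

We choose $\mu$ regular so that $\tau q^{2\mu}$ has trivial stabilizer in $W$, and so that $\tau q^{2w\mu}$ is conjugate to $\tau q^{2\mu}$ only if $w\tau=\tau$.
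This excludes finitely many proper affine subspaces.
At $\tau q^{2\mu}$ the function $\sw$ does not vanish, and the map $\BT\to\BT/W$ is \'etale.

Suppose that $(V_{\leqq\mu}\otimes X)_{[t\chi_\mu]}=0$.
By the Chinese remainder theorem we can find $z\in\Gz$ killing $V_{\leqq\mu}\otimes X$ with the following two properties.
It vanishes to order $N+1$ at $\tau q^{2w\mu}$ whenever $w\tau\ne\tau$.
The difference $(\sw z)(\tau'q^{2\mu})-\sw(\tau')$ vanishes to order $N+1$ at $\tau'=\tau$.

The orbit sum of $\mu$ is an integral combination of the characters of the summands of $V_{\leqq\mu}$.
Hence the element $z'\in\Gz$ defined by
\[
(\sw z')(\tau')=\sum_{w\in W}(\sw z)(\tau'q^{2w\mu})
\]
kills $X$.
Since $\sw$ and $\sw z$ are anti-invariant, each term with $w\tau=\tau$ agrees with $\sw$ to order $N+1$ at $\tau$.
The other terms vanish to that order, while $\sw$ vanishes to order at most $N$.
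So $z'(\tau)$ is the order of the stabilizer of $\tau$.
This is non-zero, a contradiction.
\end{proof}

\subsection{Flatness}
\begin{proposition}\label{prop:flat}
Let $t$ be dominant.
\begin{itemize}
\item[\rm(i)] $\bigoplus_w\DD_w$ is a faithfully flat right $U_t$-module.
\item[\rm(ii)] For any $\DD_w$-module $Y$ we have $\CL Y\simeq j_{w*}Y$ in $\CM_t$.
\end{itemize}
\end{proposition}
\begin{proof}
For flatness and for (ii) we may assume by (T2) that $w=1$.
Let $\mu\in\Lambda^+$ and $V=A(\mu)$.
Multiplication gives a homomorphism of $U$-modules $V\otimes T^*(t)\to T^*(t\chi_\mu)$, which is surjective because $\ell_{\chi_\mu}$ is invertible.
Since $t$ is dominant, comparison of characters shows that it is bijective on the primary component at $\zeta_{t\chi_\mu}$.
Viewing elements as operators on $T^*(t)$, we deduce an isomorphism
\[
(V\otimes\DD_1)_{[t\chi_\mu]}\simeq(S_1^{-1}D_t)(\mu)
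\]
of $(U,\DD_1)$-bimodules.
Tensoring with $Y$ gives $(V\otimes Y)_{[t\chi_\mu]}\simeq(j_{1*}Y)(\mu)$.

By (T1) the module $D_t(\mu)$ is a quotient of $(V\otimes U_t)_{[t\chi_\mu]}$.
The latter embeds in $(S_1^{-1}D_t)(\mu)$, because $U_t\subset\DD_1$.
Hence
\[
D_t(\mu)\simeq(V\otimes U_t)_{[t\chi_\mu]}.
\]
Thus $D_t\otimes_UY\to j_{1*}Y$ is bijective in all dominant degrees, which gives (ii).
Moreover $D_t(\mu)$ is a projective right $U_t$-module, and the direct limit $\DD_1$ of these modules is flat.

Let $X\ne0$ be a cyclic $U_t$-module with $\DD_w\otimes_UX=0$ for all $w$.
Then $D_t\otimes_UX$ is torsion.
Since $A(\mu)U=UA(\mu)$, its component $(V(\mu)\otimes X)_{[t\chi_\mu]}$ vanishes for all large $\mu$.
The other summands of $V_{\leqq\mu}$ contribute nothing at $\zeta_{t\chi_\mu}$, by \eqref{eq:Kostant} and dominance.
This contradicts Lemma \ref{lem:trace}.
\end{proof}

\subsection{Gabber's inequality}
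We use the right adjoint action $u\triangleleft g=\sum S(g_{(0)})ug_{(1)}$.
If a subspace $E\subset U$ is stable under it, then $UE=EU$.

Set $\kappa=k_{2\rho}$.
Let $\SW$ be the smallest stable subspace containing $1$, $\kappa$ and the $k_{2\varpi_i}$.
It is finite-dimensional (see \cite{JL1}), and it contains $\kappa f_i$ and $\kappa k_i^{-1}e_i$.
Let $U^f$ be the subalgebra generated by $\SW$, and let $\SV$ be the span of $1,e_i,f_i,k_{\pm\varpi_i}$.
Collecting the Cartan factors of a word on the left, we find
\begin{equation}\label{eq:Uf}
\SV^j\subset\sum_\mu k_\mu\kappa^{-cj}\SW^{c'j}
\end{equation}
for suitable constants $c,c'$, where $\mu$ runs through a fixed set of representatives of $\Lambda/2\Lambda$.

\begin{lemma}\label{lem:Gabber}
Let $L$ be a left or right $U$-module generated by $\xi\ne0$, and let $P=\Ann_{U^f}L$.
Let $f(j)$ be the dimension of $\SV^j\xi$, respectively $\xi\SV^j$.
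Then $j^{d(U/UP)}=O(f(cj)^2)$.
In particular $d(U/\Ann L)\leqq2d(L)$.
\end{lemma}
\begin{proof}
We treat left modules; the other case is the same.
The weights of $\SW^j$ have size $O(j)$.
By the triangular decomposition and Vandermonde's determinant, $u\triangleleft U=u\triangleleft\SV^{cj}$ for all $u\in\SW^j$.
So if $u\in\SW^j$ kills $\SV^{cj}\xi$ for a sufficiently large constant $c$, then $E=u\triangleleft U$ kills $\xi$.
Then $EL=UE\xi=0$, and $u\in P$.

Thus $\SW^j/(P\cap\SW^j)$ embeds in $\Hom_\BK(\SV^{cj}\xi,\SV^{c'j}\xi)$ for some $c'$.
The assertion follows from \eqref{eq:Uf} and Section \ref{ss:Hilb}.
\end{proof}

\subsection{The growth of a localization}
For a finitely generated $U$-module $M\ne0$ we set
\[
\delta(M)=\max_Y\bigl(d(Y)-\tfrac12d(U/\Ann Y)\bigr),
\]
where $Y$ runs through the non-zero quotients of $M$.
By Lemma \ref{lem:Gabber}, a simple module $M$ has $\delta(M)\geqq0$, with equality exactly when it is holonomic.

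\begin{proposition}\label{prop:key}
For any $t$ and $w$ we have $\DD_w\otimes_UM\in\CG_{N+\delta(M)}(\DD_w)$.
\end{proposition}
\begin{proof}
The number $\delta(M)$ is unchanged when $M$ is twisted by an automorphism of $U$.
By (T2) we may therefore assume that $w=1$.

{\it Step 1.}
Regard $X(M)=F^{\geqq0}\otimes M$ as a space of functions $f:U^{\geqq0}\to M$.
Let $r_\varphi\in H$ act by right multiplication on $F^{\geqq0}$.
Let $h\in U^{\geqq0}$ and $u\in U^f$ act by
\[
(hf)(g)=\sum h_{(0)}f(gh_{(1)}),\qquad
(u*f)(g)=\sum(u\triangleleft g_{(0)})f(g_{(1)}).
\]
Explicitly, if $u\triangleleft g=\sum_i\varphi_i(g)u_i$ with $\varphi_i\in F^{\geqq0}$, then $u*(\varphi\otimes\xi)=\sum_i\varphi_i\varphi\otimes u_i\xi$.
So $u*$ commutes with the $r_\varphi$.
Under the injective transformation $\tilde f(g)=\sum g_{(0)}f(g_{(1)})$, the operator $h$ becomes right translation and $u*$ becomes the action of $u$ on the values.
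Hence these also commute, and $X(M)$ is a $U^f\otimes H$-module.

It has growth $\leqq N+l+d(M)$, as one sees from the filtration $\sum_{|\mu|\leqq j}O_{\leqq j}\chi_\mu\otimes F_jM$.
It is graded by the grading of $F^{\geqq0}$, and an element of $U^f$ of weight $\beta$ has degree $-\beta$.

{\it Step 2.}
The map
\[
X(M)\to S_1^{-1}D_t\otimes_UM,\qquad\varphi\otimes\xi\mapsto r_\varphi\otimes\xi,
\]
is $H$-linear, and it is surjective by (T3).
Let $u\in U^f$ be a weight vector, with $\varphi_i,u_i$ as above.
For $\psi\in T^*(t)$ the value of $\sum_ir_{\varphi_i}\partial_{u_i}\psi$ at $g\in U^+$ is
\[
\sum\langle n_t\,g_{(0)}(u\triangleleft g_{(1)}),\psi\rangle=\langle n_tug,\psi\rangle.
\]
So if $n_tu=0$, then $\sum_i r_{\varphi_i}\partial_{u_i}=0$ in $S_1^{-1}D_t$, and our map kills $u*X(M)$.
Since $T_{\rm r}(t)=n_tU^f$ by \eqref{eq:Uf}, we obtain a surjection of graded $H$-modules
\[
T_{\rm r}(t)\otimes_{U^f}X(M)\to S_1^{-1}D_t\otimes_UM.
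\]
The module $T_{\rm r}(t)$ has a finite composition series whose factors are simple highest weight modules $L$.
By right exactness and Lemma \ref{lem:count} (iii), it suffices to show that each $L\otimes_{U^f}X(M)$ has growth $\leqq N+l+\delta(M)$ over $H$.

{\it Step 3.}
Fix $L$, with highest weight vector $n$.
Set $P=\Ann_{U^f}L$, which is stable under the adjoint action, and let $Y$ be the $U$-module $M/PM$.
The matrix of coefficients of a finite-dimensional stable subspace of $P$ is invertible over $F^{\geqq0}$, and so is its transpose.
Hence $P*X(M)=F^{\geqq0}\otimes PM$.
Therefore $L\otimes_{U^f}X(M)=L\otimes_{U^f}X$, where $X=X(Y)$.
We may assume that $Y\ne0$.

Let $L_\gamma=nU^+_\gamma$, and let $L_{\leqq j}$ be the sum of the $L_\gamma$ with $\hgt\gamma\leqq j$.
Since $UP$ kills $Y$, Lemma \ref{lem:Gabber} gives
\begin{equation}\label{eq:L}
j^{d(U/\Ann Y)/2}=O(\dim L_{\leqq j}).
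\end{equation}

{\it Step 4.}
Filter $Z=L\otimes_{U^f}X$ by $F_jZ=n\otimes F_jX$.
Choose $f_1,\dots,f_p\in F_jX$ such that the $n\otimes f_i$ form a basis of $F_jZ$.
For each $\gamma$ with $\hgt\gamma\leqq j$ choose a basis $(\xi_{\gamma,a})_a$ of $L_\gamma$.
Since $L$ is simple, there are elements
\[
u_{\gamma,a}\in\kappa^{\hgt\gamma}U^-_{-\gamma}\subset\SW^j
\qquad\text{with}\qquad \xi_{\gamma,a}u_{\gamma,a'}=\delta_{aa'}n.
\]
They kill $L_{\gamma'}$ whenever $\gamma'\ne\gamma$ and $\hgt\gamma'\leqq\hgt\gamma$.

We claim that the vectors $u_{\gamma,a}*f_i\in F_{cj}X$ are linearly independent.
Given a non-trivial relation among them, choose $\gamma$ of minimal height which occurs in it.
Tensoring the relation with $\xi_{\gamma,a}$ for a suitable $a$ gives a non-trivial relation among the $n\otimes f_i$, a contradiction.
Hence
\[
\dim F_jZ\cdot\dim L_{\leqq j}\leqq\dim F_{cj}X=O(j^{N+l+d(Y)}).
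\]
By \eqref{eq:L}, $Z$ has growth at most $N+l+d(Y)-\frac12d(U/\Ann Y)$, which is at most $N+l+\delta(M)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Proposition \ref{prop:key} gives $\dim\CL M\leqq N+\delta(M)$.

For the reverse inequality set $P=\Ann M$.
Any quotient $Y$ of the left module $U/P$ satisfies $d(Y)\leqq d(U/\Ann Y)\leqq d(U/P)$.
Hence $\delta(U/P)\leqq\frac12d(U/P)$, and Proposition \ref{prop:key} gives
\[
d(\DD_w/\DD_wP)\leqq N+\tfrac12d(U/P).
\]
By Proposition \ref{prop:flat} (i) the simple module $M$ embeds in $\DD_w\otimes_UM$ for some $w$.
As it is killed by $P$, it is a $U$-submodule of
\[
\Hom_{\DD_w}(\DD_w/\DD_wP,\ \DD_w\otimes_UM).
\]
Apply Propositions \ref{prop:Ext} and \ref{prop:chart} to the $(\DD_w,U)$-bimodule $\DD_w/\DD_wP$.
We obtain
\[
d(M)\leqq\bigl(N+\tfrac12d(U/P)\bigr)+\dim\CL M-2N,
\]
as required.\hfill$\Box$

\subsection{Proof of Theorem \ref{thm:C}}
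For finite-dimensional $V$ let $V^\vee$ be the dual for which $V^\vee\otimes(\bullet)$ is right adjoint to $V\otimes(\bullet)$.
Tensoring with a finite-dimensional module does not increase $d(X)$ or $d(U/\Ann X)$.
Hence, if $X$ is simple and $Y$ is a non-zero quotient of $V\otimes X$, then $X$ embeds in $V^\vee\otimes Y$ and
\begin{equation}\label{eq:same}
d(Y)=d(X),\qquad d(U/\Ann Y)=d(U/\Ann X).
\end{equation}

(i) We may assume that $M$ is simple.
Set $X_0=V\otimes M$.
By \eqref{eq:same} we have $\delta(X_0)=0$, and by \eqref{eq:Kostant} $X_0$ is the direct sum of finitely many primary components.

First let $t$ be dominant, and set $J=\Ker\zeta_t$.
By Proposition \ref{prop:key} the object $\CL(X_0/JX_0)$ is holonomic.
By Theorem \ref{thm:A} (ii), Proposition \ref{prop:flat} (i) and Theorem \ref{thm:B}, the module $X_0/JX_0$ is then holonomic.
Each $J^kX_0/J^{k+1}X_0$ is a quotient of a finite direct sum of copies of it.
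So $(X_0)_{[t]}$ is holonomic.
This holds for every $V$.

Now let $t$ be arbitrary.
Choose $\mu$ as in Lemma \ref{lem:trace} such that $t\chi_\mu$ is dominant.
The functor $X\mapsto(V_{\leqq\mu}\otimes X)_{[t\chi_\mu]}$ is exact, and it kills no non-zero subquotient of $(X_0)_{[t]}$.
Its value on $X_0$ is holonomic by the previous paragraph.
Hence $(X_0)_{[t]}$ has finite length.
For each of its composition factors $X$, the module $V_{\leqq\mu}\otimes X$ has a simple holonomic quotient.
So $X$ is holonomic by \eqref{eq:same}.

(ii) First let $t$ be dominant, and let $M',M$ be holonomic $U_t$-modules.
By Proposition \ref{prop:flat} (i), $M$ embeds in $Y=\bigoplus_w\DD_w\otimes_UM$.
The localization $\CL Y=\bigoplus_wj_{w*}j_w^*\CL M$ is holonomic, by Proposition \ref{prop:flat} (ii) and Theorems \ref{thm:B} and \ref{thm:A}.
Hence $Y$ and $Y/M$ are holonomic $U_t$-modules.
By flatness
\[
\Ext^i_{U_t}(M',Y)=\bigoplus_w\Ext^i_{\DD_w}(\DD_w\otimes_UM',\DD_w\otimes_UM),
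\]
which is finite-dimensional by Proposition \ref{prop:Ext}.
Induction on $i$ shows that all $\Ext^i_{U_t}(M',M)$ are finite-dimensional.
Since $U$ is flat over the polynomial ring $\Gz$, each $\Tor^U_i(U_t,M')$ is a finite direct sum of copies of $M'$.
The change of rings spectral sequence then shows that all $\Ext^i_U(M',M)$ are finite-dimensional.

The $\Ext$ groups between modules with different central characters vanish.
So (ii) holds whenever $M$ is simple with central character $\zeta_t$ for a dominant $t$.

In general we use induction on $i$, and we may assume that $M$ is simple.
By Lemma \ref{lem:trace} and (i), there is a finite-dimensional $V$ such that $V\otimes M$ has a simple holonomic quotient $Y$ whose central character is $\zeta_t$ for a dominant $t$.
We obtain an exact sequence
\[
0\to M\to V^\vee\otimes Y\to M''\to0,
\]
in which $M''$ is holonomic by (i).
The space $\Ext^i_U(M',V^\vee\otimes Y)=\Ext^i_U(V\otimes M',Y)$ is finite-dimensional, by (i) and the case already treated.
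The space $\Ext_U^{i-1}(M',M'')$ is finite-dimensional by induction.
Hence so is $\Ext^i_U(M',M)$.\hfill$\Box$

\begin{remark}{\rm
Simple highest weight modules are holonomic.
Indeed, in the notation of Step 4 above, take $u'_{\gamma,a}\in U^+_\gamma$ with $nu'_{\gamma,a}=\xi_{\gamma,a}$.
By the same triangularity the products $u_{\gamma,a}u'_{\gamma',a'}$ act on $L$ by linearly independent operators.
So $d(U/\Ann L)\geqq2d(L)$, and the argument for left modules is the same.
Applying Theorem \ref{thm:C} (ii) to Verma modules, we see that $\Ext^i_{U^{\geqq0}}(t,M)$ is finite-dimensional for every holonomic $U$-module $M$ and every character $t$ of $U^0$, extended by zero on the $e_i$.
}\end{remark}

\end{document}
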